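\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Restriction for well-approximable vectors]{The sharp range of Fourier restriction estimates on the well-approximable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Stein's restriction conjecture, up to endpoints, for the set of $\tau$-well-approximable vectors in $\RR^d$, when $d\ge3$ and $\tau\ge 1/(d-2)$ and when $d=2$ and $\tau\ge3$. A deterministic measure on this set satisfies the $L^q\to L^p$ extension estimate for $p>\max\{1+d\tau,\,d\tau q'\}$, and no measure on the set does better. We also show that no measure on the explicit Salem sets of Kaufman and of Fraser, Hambrook, and Ryou improves on the Mockenhaupt-Mitsis-Bak-Seeger exponent.
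\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}
For a finite Borel measure $\mu$ on $\RR^d$, consider the extension estimate
\begin{equation}\label{ext}
\|\widehat{f\mu}\|_{L^p(\RR^d)}\lesssim_{p,q}\|f\|_{L^q(\mu)}\qquad\text{for all } f\in L^q(\mu).
\end{equation}
The standard source of such estimates for fractal measures is the following theorem \cite{mock,mitsis,BS}.

\begin{theorem}[Mockenhaupt-Mitsis-Bak-Seeger]\label{MMBS}
Let $0<a,b<d$. If $\mu(B(x,r))\lesssim r^a$ for all balls and $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-b/2}$ for all $\xi$, then \eqref{ext} holds with $q=2$ and any $p\ge p_*(a,b,d)=2+4(d-a)/b$.
\end{theorem}

Fraser, Hambrook, and Ryou \cite{FHR} showed that $p_*$ cannot be lowered, by building special measures on sets of well-approximable vectors. They obtained a necessary condition on $p$ for every $q$. This raises two questions. Which estimates are true on such sets when $q>2$? And does the obstruction belong to the measure or to the set? We answer both for the classical set of simultaneously approximable vectors,
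\[
W(d,\tau)=\{x\in\RR^d:\ \dist(x,n^{-1}\ZZ^d)\le n^{-1-\tau}\text{ for infinitely many }n\in\NN\}.
\]

\begin{theorem}[Main Theorem]\label{main}
Suppose that $d\ge3$ and $\tau\ge1/(d-2)$, or that $d=2$ and $\tau\ge3$. For $1<q\le\infty$ put
\[
p(q)=\max\{1+d\tau,\ d\tau q'\}.
\]
\begin{enumerate}[(i)]
\item There is a probability measure $\mu$, with compact support contained in $W(d,\tau)$, that satisfies \eqref{ext} for all $1<q\le\infty$ and all $p>p(q)$.
\item If $1\le p<p(q)$, then \eqref{ext} fails for every finite Borel measure $\mu$ with $\mu(W(d,\tau))>0$.
\end{enumerate}
\end{theorem}

In particular, the theorem covers every $\tau\ge1$ in every dimension $d\ge3$.

\begin{remark}\label{sphere}
With $\kappa=(n+1)/(n-1)$, the range in Stein's conjecture for the sphere in $\RR^n$ is $p>1+\kappa$, $p\ge\kappa q'$. Apart from its boundary, Theorem \ref{main} gives this same region with $\kappa=d\tau$.

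The set $W(d,\tau)$ has Hausdorff dimension $a=(d+1)/(1+\tau)$ \cite{J31} and Fourier dimension $b=2/(1+\tau)$ \cite{Ham,HY}. For these values $p_*(a,b,d)=2d\tau=p(2)$. Theorem \ref{main} lowers the threshold from $2d\tau$ to $1+d\tau$ as $q$ increases from $2$ to $1+d\tau$.
\end{remark}

\subsection{Sharpness for Every Measure on the Explicit Salem Sets}
Let $K$ be a number field of degree $d$, identified with $\mathbb{Q}^d$ through an integral basis $B$. Following \cite{FHR}, let $E(K,B,\tau)$ consist of the $x\in\RR^d$ that lie within $N(I)^{-(1+\tau)/d}$ of $I^{-1}$ for infinitely many ideals $I$ of the ring of integers. For $\tau>1$ this is a Salem set of dimension $\alpha=2d/(1+\tau)$, and $p_*(\alpha,\alpha,d)=2\tau$. When $K=\mathbb{Q}$ it is Kaufman's set \cite{Kaufman}.

\begin{theorem}\label{salem}
Let $d\ge1$, $\tau>1$, $1<q\le\infty$ and $1\le p<\max\{1+\tau,\tau q'\}$. Then \eqref{ext} fails for every finite Borel measure $\mu$ with $\mu(E(K,B,\tau))>0$.
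\end{theorem}

Failure for $p<\tau q'$ was proved in \cite{FHR} for one specially weighted measure (the case $\rho=0$ of their main theorem). By Theorem \ref{salem}, no choice of measure avoids it.

\subsection{Notation}
We write $e(u)=e^{2\pi iu}$, $\TT^d=\RR^d/\ZZ^d$, and $\widehat\nu(\xi)=\int e(-\xi\cdot x)\,d\nu(x)$. The exponent conjugate to $q$ is $q'$. Throughout,
\[
p_0=1+d\tau>2 .
\]
Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $d$ and $\tau$. When a large parameter $M$ is present, $X\lessapprox Y$ means $X\lesssim(\log M)^CY$ for some $C=C(d,\tau)$.

\subsection{Organization of the Paper}
Section \ref{motivation} gives the background and an outline of the argument. Section \ref{overlaps} proves an overlap estimate for residue classes, which is the core of the paper. Section \ref{single} converts it into a restriction estimate at one scale. The measure $\mu$ is built in Section \ref{construction}, and Theorem \ref{main}(i) is proved in Section \ref{extension}. Theorems \ref{main}(ii) and \ref{salem} are proved in Section \ref{failure}. Section \ref{glossary} lists the fixed constants.

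\section{Motivation and Discussion}\label{motivation}

\subsection{Restriction Theorems}
For the sphere, Theorem \ref{MMBS} is the Stein-Tomas theorem. Bourgain \cite{Bourgain} went below its exponent, for $q>2$, by using estimates for the overlap of tubes. Kakeya estimates have been central to the subject ever since. A proof of the conjecture for bounded functions on the sphere in $\RR^3$ has recently been announced \cite{OpenAI}.

For fractals, some random measures are known to satisfy \eqref{ext} with $q=2$ throughout the open range allowed by their dimension; see Chen and Seeger \cite{CS} and {\L}aba and Wang \cite{LW}. Such measures have no significant Knapp examples, so the $L^2$ estimate already settles the problem for them. Recent refinements of Theorem \ref{MMBS} use $L^q$-dimensions \cite{CFO} or multiscale moment conditions \cite{Li}, and general obstructions of Knapp type are studied in \cite{JF}. The sets considered here resemble the sphere: Knapp examples make the $L^2$ theorem sharp, and going further requires control of how those examples overlap.

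\subsection{Previous Work on Well-Approximable Sets}
Kaufman \cite{Kaufman} constructed measures with optimal Fourier decay on $W(1,\tau)$. Hambrook \cite{Ham} adapted the construction to $W(d,\tau)$, and Hambrook and Yu \cite{HY} proved that the resulting decay is optimal. Fraser and Hambrook \cite{FH} obtained Salem sets in $\RR^d$ by passing to number fields.

Hambrook and {\L}aba \cite{HL} discovered that arithmetic progressions serve as Knapp examples for fractal measures, and Chen \cite{Chen} extended their result. Fraser, Hambrook, and Ryou \cite{FHR1,FHR} placed such examples inside Kaufman's construction. We know of no earlier determination of the range of \eqref{ext} for all $q$ on any of these Diophantine sets.

\subsection{Key Ideas of the Proof of Theorem \ref{main}}
At one scale, $\mu$ is an average over primes $\ell\sim M$ of the lattices $\ell^{-1}\ZZ^d$, thickened by $M^{-1-\tau}$. On a cube of side $M^{1+\tau}$, therefore, $\widehat{f\mu}$ is essentially an average of $\ell$-periodic functions. Residue classes modulo $\ell$ take the place of tubes, and primes take the place of directions.

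The large sieve controls the values of $\widehat{f\mu}$ below $1/M$. A larger value is caused either by a few primes or by many, a dichotomy modeled on that of Bourgain and Guth \cite{BG}. The first case is the Knapp example. The second leads to a problem of Kakeya type: how many points of the cube can each lie in $t$ out of $P$ given residue classes? For $d\ge3$ we answer this with three tools.
\begin{enumerate}[(a)]
\item The Chinese remainder theorem, which is efficient when $t$ is small.
\item A determinant that is divisible by many primes. When $t$ is large, it forces the points to lie essentially on a curve of small degree.
\item A count of paths of length two, used when $\tau<1$.
\end{enumerate}
In the plane we also need a moment estimate and cancellation along lines.

\subsection{Relation to Earlier Work and Remaining Cases}
The determinant method is due to Bombieri and Pila \cite{BP}. Its use with congruences to many primes comes from the work of Helfgott and Venkatesh \cite{HV} on ill-distributed sets. Related arguments appear in Walsh \cite{Walsh} and in the decoding of Chinese remainder codes \cite{GSS}. The path count is in the spirit of Wolff's hairbrush argument \cite{Wolff}. The measure is a variant of Kaufman's, and Section \ref{extension} plays the role of Tao's $\varepsilon$-removal lemma \cite{Tao}. The new points are the reduction to an overlap problem and its solution with the exponent $1+d\tau$, which need not be an even integer.

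We do not prove Theorem \ref{main}(i) for $d=1$, for $d=2$ with $\tau<3$, or for $d\ge3$ with $1/d<\tau<1/(d-2)$. Part (ii) does hold in all these cases, provided $d\tau>1$. We also do not treat the boundary $p=p(q)$, and we do not prove a converse to Theorem \ref{salem}.

\section{Overlaps of Residue Classes}\label{overlaps}

Let $d$ and $\tau$ be as in Theorem \ref{main}, and let $M$ be large. Let $\cP$ be the set of primes in $(M/2,M]$, so that $|\cP|\sim M/\log M$. Put
\[
R=M^{1+\tau},\qquad Q=\{1,\dots,\lfloor R\rfloor\}^d .
\]
A \emph{class} is a set $\xi+\ell\ZZ^d$ with $\xi\in\ZZ^d$ and $\ell\in\cP$. Distinct classes with a common point have distinct moduli. Set
\[
c_0=\frac1{8(1+\tau)},\qquad c_1=\Big(\frac{c_0}{4d}\Big)^2,\qquad t_0=\Big\lceil \frac{8d}{c_0}\Big\rceil .
\]

Throughout this section, $\cC$ is a collection of $P$ classes, $t\ge t_0$ is an integer, and $\Lambda\subseteq Q$ is a set of $N\ge1$ points, each lying in at least $t$ members of $\cC$. Define
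\[
z=\frac Pt,\qquad v=\frac{\sqrt{MP}}{t}.
\]
Since $t\le P$ and $t\le M$, we have
\begin{equation}\label{zv}
1\le z\le v^2=Mz/t .
\end{equation}

\begin{prop}\label{kakeya}
Assume $v\le M/3$.
\begin{enumerate}[(a)]
\item If $d\ge3$, then $N\lesssim v^{p_0}$.
\item If $d=2$, let $J$ be the largest number of collinear points in $\Lambda$. Then either $N\lesssim v^{p_0}$, or else $v^2\gtrsim M$ and $N\lesssim Jv^2/M$.
\end{enumerate}
\end{prop}

\subsection{Three Counting Lemmas}

\begin{lemma}\label{crt}
For each integer $1\le j\le\lceil1+\tau\rceil$, we have $N\lesssim z^j\max\{1,R/M^j\}^d$.
\end{lemma}

\begin{proof}
Each point of $\Lambda$ lies in the intersection of at least $(t/2)^j$ ordered $j$-tuples of distinct members of $\cC$. There are at most $P^j$ such tuples. By the Chinese remainder theorem, each intersection has at most $(1+2^jR/M^j)^d$ points in $Q$.
\end{proof}

\begin{lemma}\label{det}
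Let $D=\lfloor c_0t\rfloor$, and let $H$ be the dimension of the space of restrictions to $\Lambda$ of polynomials of degree at most $D$.
\begin{enumerate}[(a)]
\item $H\le2z$.
\item If $z\le c_1t^2$, then $N\lesssim Rz/t$.
\item If $z\le c_1t$, then $N\le2z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer matrix $(\xi^\alpha)$, with rows indexed by $\xi\in\Lambda$ and columns by $|\alpha|\le D$, has rank $H$. Choose a non-zero $H\times H$ minor. As $H\le R^d$, its absolute value is at most $H!\,R^{DH}\le R^{(D+d)H}$.

Let $P_\ell$ be the number of members of $\cC$ with modulus $\ell$, and let $n_\ell$ be the number of the $H$ chosen points that lie in one of them. Points in the same class give rows that are congruent modulo $\ell$. Subtracting rows, we see that the minor is divisible by $\ell^{\max\{0,n_\ell-P_\ell\}}$. Since $\sum n_\ell\ge Ht$ and $\sum P_\ell=P$,
\[
(Ht-P)\log(M/2)\le H(D+d)(1+\tau)\log M .
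\]
Now $D+d\le2c_0t$ and $\log M\le2\log(M/2)$. Hence $Ht-P\le Ht/2$, which is (a).

Order the monomials by degree and then lexicographically. Let $S$ be the set of $\alpha$ for which $\xi^\alpha$ is not, as a function on $\Lambda$, a linear combination of earlier monomials. Then $|S|=N$, and exactly $H$ elements of $S$ have degree at most $D$. The order respects multiplication, so $S$ is a down-set: it is closed under decreasing coordinates. Moreover, $\alpha_i<\lfloor R\rfloor$ for all $\alpha\in S$, because $\prod_{n=1}^{\lfloor R\rfloor}(\xi_i-n)$ vanishes on $Q$.

Put $D_1=\lfloor D/d\rfloor$, so that $c_0t/(2d)\le D_1\le D/2$. With $\mathbf e_i$ the $i$th unit vector, define the down-sets
\[
S_i=\{\alpha:\ \alpha_i=0,\ \alpha+D_1\mathbf e_i\in S\}.
\]
An element of $S$ of degree greater than $D$ has some $\alpha_i\ge D_1$, and then $\alpha-\alpha_i\mathbf e_i\in S_i$. Therefore
\begin{equation}\label{stair}
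N\le H+R\sum_{i=1}^d|S_i| .
\end{equation}
Each $\alpha\in S_i$ of degree at most $D_1$ gives the elements $\alpha+n\mathbf e_i$, $0\le n\le D_1$, of $S$, all of degree at most $D$. So there are at most $H/D_1$ such $\alpha$.

If $z\le c_1t^2$, then $H/D_1<D_1$ by (a). A down-set with an element of degree greater than $D_1$ has elements of each degree $0,\dots,D_1$. Hence $S_i$ has no such element, and $|S_i|\le H/D_1\lesssim z/t$. Since $t\le R$, \eqref{stair} gives (b). If $z\le c_1t$, then $H/D_1<1$ and every $S_i$ is empty, which gives (c).
\end{proof}

\begin{lemma}\label{paths}
If $\tau<1$, then $N\lesssim M^\tau z+M^{2\tau-2}v^4$.
\end{lemma}

\begin{proof}
Put $X=N/z$. We may assume $X\ge24M^\tau$. Note that a class has at most $3M^\tau$ points of $Q$ on any line.

Keep exactly $t$ incidences with $\cC$ at each point of $\Lambda$, for a total of $Nt=XP$. Repeatedly delete any point with fewer than $t/4$ remaining incidences and any class with fewer than $X/4$. At most half of the incidences are lost, so some point $\xi_0$ survives.

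Among the surviving incidences, choose in turn a class $C\ni\xi_0$, a point $\xi_1\ne\xi_0$ of $C$, a class $C'\ne C$ containing $\xi_1$, and a point $\xi_2\in C'$ off the line through $\xi_0$ and $\xi_1$. There are $\gtrsim t^2X^2$ such paths. We claim that $O(M^{2\tau})$ of them end at any given $\xi_2$.

Let $\ell\ne\ell'$ be the moduli of $C$ and $C'$. Write $\xi_1-\xi_0=\ell a$ and $\xi_2-\xi_1=\ell'a'$. The integer vectors $a,a'$ are linearly independent, their entries are at most $2M^\tau<M/4$ in absolute value, and $u=\ell a+\ell'a'$ is given. Choose indices $i<j$ with $a_ia_j'-a_ja_i'\ne0$. There are $O(M^{2\tau})$ possibilities for $(i,j,a_i',a_j')$. Once these are fixed, $\ell$ divides the non-zero integer
\[
u_ia_j'-u_ja_i'=\ell(a_ia_j'-a_ja_i'),
\]
which is $O(M^3)$. This leaves $O(1)$ choices for $\ell$. The congruence $\ell'(a_i',a_j')\equiv(u_i,u_j)\pmod\ell$ then determines $\ell'\in(M/2,M]$. Finally, $\ell'a'\equiv u\pmod\ell$ determines $a'$, and hence the path. This proves the claim.

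It follows that $t^2X^2\lesssim NM^{2\tau}$. Since $tX=NM/v^2$, we obtain $N\lesssim M^{2\tau-2}v^4$.
\end{proof}

\subsection{Proof of Proposition \ref{kakeya}(a)}
If $z\le c_1t$, then $N\le2v^2\le2v^{p_0}$ by Lemma \ref{det}(c). In proving either part of the proposition, we may therefore assume $z>c_1t$, that is,
\begin{equation}\label{vlarge}
v^2>c_1M .
\end{equation}
We also note from \eqref{zv} that
\begin{equation}\label{tsmall}
z>c_1t^2\quad\Longrightarrow\quad t\lesssim v^2/M\quad\Longrightarrow\quad z\lesssim v^4/M^2 .
\end{equation}

Now let $d\ge3$. The hypothesis $\tau\ge1/(d-2)$ says precisely that $2+2\tau\le p_0$.

\textit{Case 1: $\tau<1$.} Lemma \ref{paths}, together with $z\le v^2$ and $v\le M\lesssim v^2$, gives $N\lesssim v^{2+2\tau}\le v^{p_0}$.

\textit{Case 2: $\tau\ge1$ and $p_0\ge8$.} Let $j=\lceil1+\tau\rceil$. If $\tau\le3$, then $2j\le8\le p_0$. If $\tau>3$, then $2j<2\tau+4<1+3\tau\le p_0$. So Lemma \ref{crt} gives $N\lesssim z^j\le v^{p_0}$.

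\textit{Case 3: $\tau\ge1$ and $p_0<8$.} If $z\le c_1t^2$, then Lemma \ref{det}(b) and \eqref{vlarge} give
\[
N\lesssim Rz/t=M^\tau v^2\lesssim v^{2+2\tau}\le v^{p_0}.
\]
Otherwise we use Lemma \ref{crt} with $j=2$, then \eqref{tsmall}, and finally $d\ge3$ and $v\le M$:
\[
N\lesssim M^{d(\tau-1)}z^2\lesssim M^{p_0-d-5}v^8\le M^{p_0-8}v^8\le v^{p_0}.
\]
This completes the proof of (a).

\subsection{Proof of Proposition \ref{kakeya}(b)}
Here $d=2$ and $p_0=1+2\tau\ge7$. We need one more lemma.

\begin{lemma}\label{moment}
Let $d=2$ and $v\le M/3$. If $k$ is even and $2\le k\le1+\tau$, then $N\lesssim R^2(v^2/M^3)^{k/2}$.
\end{lemma}

\begin{proof}
If $P<M^2$, then $z^2=Pv^2/M\le Mv^2$, and the bound follows from Lemma \ref{crt} with $j=k$.

Suppose $P\ge M^2$. Let $Y_\ell$ be the indicator function of the union of the members of $\cC$ with modulus $\ell$, and let $y_\ell$ be its mean over a period. Then
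\[
y:=\sum_\ell y_\ell\le\frac{4P}{M^2}\le\frac{4v^2t}{M^2}\le\frac t2 .
\]
Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[0,1]^2$ and $\supp\widehat\psi\subseteq B(0,1/2)$. If a function $Y$ on $\ZZ^2$ is $n\ZZ^2$-periodic with $n\le R$, then by Poisson summation $\sum_\xi\psi(\xi/R)Y(\xi)$ is $R^2\widehat\psi(0)$ times the mean of $Y$. This applies to each term in the expansion of $(\sum_\ell(Y_\ell-y_\ell))^k$, because $M^k\le R$.

Over a common period the $Y_\ell$ are independent. Rosenthal's inequality \cite{Ros} states that $\mathbb E|\sum Z_i|^k\lesssim_k\sum\mathbb E|Z_i|^k+(\sum\mathbb E|Z_i|^2)^{k/2}$ for independent $Z_i$ of mean zero. Hence
\[
N(t/2)^k\le\sum_\xi\psi(\xi/R)\Big(\sum_\ell(Y_\ell(\xi)-y_\ell)\Big)^k\lesssim R^2(y+y^{k/2})\lesssim R^2(P/M^2)^{k/2}.
\]
Since $P/t^2=v^2/M$, the lemma follows.
\end{proof}

We continue to assume \eqref{vlarge}.

\textit{Case 1: $z>c_1t^2$.} Let $j=\lceil1+\tau\rceil$, and let $k\ge4$ be the largest even integer not exceeding $1+\tau$. Lemma \ref{crt} with \eqref{tsmall}, and Lemma \ref{moment}, give respectively
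\[
N\lesssim(v^4/M^2)^j,\qquad N\lesssim M^{p_0+1-3k/2}v^k .
\]
Write $v=M^{1-\theta}$ and $\delta=2j-p_0\in[1,3)$. The first bound is at most $v^{p_0}$ when $\theta\ge\delta/(p_0+2\delta)$. The second is at most $v^{p_0}$ when $\theta\le(k-2)/(2p_0-2k)$. So it suffices to check that
\begin{equation}\label{numerics}
\frac{\delta}{p_0+2\delta}\le\frac{k-2}{2p_0-2k}.
\end{equation}
We have $2k-1\le p_0<2k+3$. If $k\ge6$, the left side is at most $3/17$ and the right side is at least $2/9$. If $k=4$, then \eqref{numerics} reads $\delta(p_0-6)\le p_0$. For $p_0\le9$ this follows from $\delta<3$. For $9<p_0<11$ we have $\delta=12-p_0$, and $(12-p_0)(p_0-6)\le9$.

\textit{Case 2: $z\le c_1t^2$.} Let $V$ be the space of complex polynomials of degree at most $D$ that vanish on $\Lambda$. By Lemma \ref{det}(a), its codimension satisfies $H\le2z<\binom{D+2}2$, so $V\ne\{0\}$. Let $Z$ be the greatest common divisor of $V$, and let $\Delta$ be its degree. Then
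\[
H\ge\binom{D+2}2-\binom{D-\Delta+2}2\ge\frac{\Delta D}2,
\]
so $\Delta\lesssim z/t=v^2/M$. We split $\Lambda$ into three parts.

The points where $Z\ne0$ are common zeros of a family of polynomials of degree at most $D$ with no common factor. By B\'ezout's theorem there are at most $D^2\le M^2\lesssim v^4$ of them.

The linear factors of $Z$ vanish on at most $\Delta J$ points of $\Lambda$.

Let $A$ be an irreducible factor of degree $n\ge2$. If $A$ is not a multiple of a real polynomial, it has at most $n^2$ real zeros. Otherwise, since $\{A=0\}$ is not a line, it has $O(n^2)$ points at which
\[
A_y\,(A_{xx}A_y^2-2A_{xy}A_xA_y+A_{yy}A_x^2)=0 .
\]
Cut along the vertical lines through the real ones. This divides the real zero set of $A$ into $O(n^3)$ points and graphs of strictly convex or strictly concave functions. The points of $Q$ on such a graph are the vertices of a convex polygon of perimeter $O(R)$, so by Jarn\'ik's theorem \cite{J26} there are $O(R^{2/3})$ of them. By \eqref{vlarge}, $p_0\ge6$ and $R^{2/3}\le M^{p_0/2}$, the non-linear factors together account for
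\[
\lesssim\Delta^3R^{2/3}\lesssim(v^2/M)^{p_0/2}M^{p_0/2}=v^{p_0}
\]
points.

Altogether $N\lesssim v^{p_0}+Jv^2/M$, which proves (b).

\section{Intermediate Measures}\label{single}

\subsection{The Measures $\sigma_M$}
For $\ell\in\cP$, let $G_\ell$ be the set of $r\in\ell^{-1}\ZZ^d/\ZZ^d$ whose distance in the maximum norm from $(\ell')^{-1}\ZZ^d$ exceeds $1/R$ for every $\ell'\in\cP\setminus\{\ell\}$. The sets $G_\ell$ are disjoint, and their union is $1/R$-separated. Define
\[
\sigma=\sigma_M=\frac1{|\cP|}\sum_{\ell\in\cP}\ell^{-d}\sum_{r\in G_\ell}\delta_r .
\]
This measure on $\TT^d$ has mass at most $1$. Put $\gamma=\min\{1,d\tau-1\}>0$.

\begin{lemma}\label{good}
The set $G_\ell$ omits a proportion $O(M^{-\gamma})$ of $\ell^{-1}\ZZ^d/\ZZ^d$.
\end{lemma}

\begin{proof}
Suppose $|a/\ell-a'/\ell'|_\infty\le1/R$. Then $u=\ell'a-\ell a'$ satisfies $|u|_\infty\le M^{1-\tau}$. The pair $(\ell',u)$ determines $a$ modulo $\ell$, and $u=0$ forces $a\equiv0$. So at most $1+O(M^{1+d(1-\tau)})$ of the $\ell^d$ points are omitted.
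\end{proof}

\subsection{Large Values}
We use the large sieve inequality in the following form (see \cite{Hux}). If $\mathcal X\subseteq\TT^n$ is $1/R$-separated, $R\ge1$, and $\xi$ runs over the integer points of a cube of side $R$, then
\begin{equation}\label{sieve}
\sum_\xi\Big|\sum_{x\in\mathcal X}\alpha_xe(-\xi\cdot x)\Big|^2\lesssim_nR^n\sum_{x\in\mathcal X}|\alpha_x|^2 .
\end{equation}

\begin{prop}\label{large}
Let $|f|\le1$ and $m=\int|f|^2\,d\sigma$. For every $\lambda>0$,
\[
\#\{\xi\in Q:\ |\widehat{f\sigma}(\xi)|>\lambda\}\lessapprox m\lambda^{-p_0}.
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the set being counted, and assume it is non-empty. Then $w:=\sqrt m/\lambda\ge1$. Since $m\le1$, we have $w^{p_0}\le m\lambda^{-p_0}$.

\textit{Step 1: Small values.} By \eqref{sieve},
\[
|\Omega|\lambda^2\lesssim\frac{R^dm}{|\cP|M^d}\lessapprox M^{p_0-2}m .
\]
This suffices when $\lambda\le M^{-1}\log^2M$. From now on assume $\lambda>M^{-1}\log^2M$, so that $w\le M/\log^2M$.

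\textit{Step 2: Reduction to classes.} Put
\[
g_\ell(\xi)=\ell^{-d}\sum_{r\in G_\ell}f(r)e(-\xi\cdot r).
\]
Then $\widehat{f\sigma}$ is the average of the $g_\ell$. Each $g_\ell$ is $\ell\ZZ^d$-periodic and bounded by $1$. By Parseval's identity,
\begin{equation}\label{pars}
\sum_{\ell\in\cP}\ \sum_{\xi\bmod\ell}|g_\ell(\xi)|^2=|\cP|m .
\end{equation}

For $\xi\in\Omega$, the values $|g_\ell(\xi)|$ that exceed $\lambda/2$ have sum at least $|\cP|\lambda/2$, and they fall into $O(\log M)$ dyadic ranges. By pigeonholing twice, we find $h\in(0,1)$, a positive integer
\[
t\gtrsim\frac{|\cP|\lambda}{h\log M},
\]
and a set $\Lambda\subseteq\Omega$ with $N=|\Lambda|\gtrsim|\Omega|/\log M$, such that each $\xi\in\Lambda$ has $|g_\ell(\xi)|>h$ for at least $t$ primes $\ell$.

Let $\cC$ consist of the classes $\xi+\ell\ZZ^d$ on which $|g_\ell|>h$. By \eqref{pars}, their number is $P\le|\cP|m/h^2$. Hence
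\begin{equation}\label{vw}
v^2=MP/t^2\lesssim w^2\log^3M .
\end{equation}
In particular, $v\le M/3$ when $M$ is large.

\textit{Step 3: Few primes.} If $t<t_0$, then $M\lambda\lessapprox h$. Each class has $O(M^{d\tau})$ points in $Q$. As $h<1$,
\[
N\lesssim PM^{p_0-1}\le mM^{p_0}h^{-p_0}\lessapprox m\lambda^{-p_0}.
\]

\textit{Step 4: Many primes.} If $t\ge t_0$, then Proposition \ref{kakeya} and \eqref{vw} give $N\lessapprox w^{p_0}$, except possibly when
\[
d=2,\qquad M\lessapprox w^2,\qquad N\lessapprox Jw^2/M .
\]
In this last case we estimate $J$. The points of $Q$ on a line have the form $\xi_0+nb$, where $b\in\ZZ^2$ is primitive and $n$ runs over at most $R$ consecutive integers. We have
\[
\widehat{f\sigma}(\xi_0+nb)=\sum_{\ell\in\cP}\ \sum_{u=0}^{\ell-1}\alpha_{\ell,u}\,e(-nu/\ell),
\]
where
\[
\alpha_{\ell,u}=\frac1{|\cP|\ell^2}\sum_{\substack{r\in G_\ell\\ b\cdot r\equiv u/\ell\ (\mathrm{mod}\ 1)}}f(r)e(-\xi_0\cdot r).
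\]
The last sum has at most $\ell$ terms. So the terms with $u=0$ contribute at most $2/M\le\lambda/2$ in total, and the Cauchy-Schwarz inequality gives $\sum|\alpha_{\ell,u}|^2\le2m/(|\cP|M)$. The fractions $u/\ell$ with $u\ne0$ are $M^{-2}$-separated, and $R\ge M^2$. Thus \eqref{sieve} gives $J\lambda^2\lessapprox RM^{-2}m$, that is, $J\lessapprox M^{\tau-1}w^2$. Consequently
\[
N\lessapprox M^{\tau-2}w^4\lessapprox w^{2\tau}\le w^{p_0}. \qedhere
\]
\end{proof}

We shall use the proposition in its dual form.

\begin{corollary}\label{dual}
Let $T(x)=\sum_{\xi\in\Lambda}c_\xi e(\xi\cdot x)$, where $|c_\xi|\le1$ and $\Lambda$ consists of $N\ge1$ points in an integer translate of $Q$. Then $\int|T|^{p_0'}\,d\sigma\lessapprox N$.
\end{corollary}

\begin{proof}
We may assume $\Lambda\subseteq Q$. Let $y>0$, $U=\{|T|>y\}$ and $f=\mathbf 1_U\,T/|T|$. By Proposition \ref{large}, the $n$th largest value of $|\widehat{f\sigma}|$ on $Q$ is $\lessapprox(\sigma(U)/n)^{1/p_0}$. Therefore
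\[
y\,\sigma(U)\le\int f\,\overline T\,d\sigma\le\sum_{\xi\in\Lambda}|\widehat{f\sigma}(\xi)|\lessapprox\sigma(U)^{1/p_0}N^{1/p_0'} .
\]
Hence $y^{p_0'}\sigma(U)\lessapprox N$. Since $|T|\le R^d$, it remains to sum over the $O(\log M)$ dyadic $y\in[1,R^d]$. The set where $|T|\le1$ contributes at most $1$.
\end{proof}

\section{Construction of $\mu$}\label{construction}

Fix a smooth function $\phi\ge0$ supported in $B(0,1)$ with integral $1$. On $\TT^d$ define
\[
\phi_M(x)=R^d\sum_{n\in\ZZ^d}\phi(R(x-n)),\qquad F_M=\phi_M*\sigma_M .
\]

\begin{lemma}\label{decay}
For all $\xi\in\ZZ^d$, we have $|\widehat{(F_M-1)}(\xi)|\lesssim M^{-\gamma}\log M$.
\end{lemma}

\begin{proof}
By Lemma \ref{good},
\[
\widehat{F_M}(\xi)=\widehat\phi(\xi/R)\,\frac{\#\{\ell\in\cP:\xi\in\ell\ZZ^d\}}{|\cP|}+O(M^{-\gamma}).
\]
The main term is $1$ when $\xi=0$. When $\xi\ne0$, the numerator is at most $\log|\xi|/\log(M/2)$, and $|\widehat\phi(\xi/R)|\log|\xi|\lesssim\log M$. So the main term is $O(1/|\cP|)$.
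\end{proof}

We choose large numbers $M_1,M_2,\dots$ recursively, with $M_k\ge2M_{k-1}$. Write $R_k,\sigma_k,\phi_k,F_k$ for the objects attached to $M_k$. At stage $k$, consider the finitely many functions
\[
\Psi(x)=\prod_{i<k}\phi_i(x-r_i),\qquad r_i\in\supp\sigma_i ,
\]
where $\Psi=1$ if $k=1$. Each has summable Fourier coefficients. By Lemma \ref{decay}, we can take $M_k$ so large that all of them satisfy
\begin{equation}\label{growth}
\|\Psi\|_\infty\le\log M_k,\qquad \sup_\xi\big|\widehat{\Psi F_k}(\xi)-\widehat\Psi(\xi)\big|\le2^{-k-1}M_k^{-\gamma/2}.
\end{equation}
These bounds pass to non-negative combinations of the $\Psi$ with total weight at most $1$, such as $F_1\cdots F_{k-1}$.

The Fourier coefficients of the positive measures $F_1\cdots F_n\,dx$ therefore converge. So these measures converge weakly to a measure $\mu$ on $\TT^d$, of mass between $1/2$ and $3/2$. A point of $\supp\mu$ lies in $\supp F_k$ for each $k$. It is therefore within $R_k^{-1}\le\ell^{-1-\tau}$ of $\ell^{-1}\ZZ^d$ for some prime $\ell\in(M_k/2,M_k]$. Thus, regarded as a measure on $[0,1)^d\subseteq\RR^d$, $\mu$ has compact support contained in $W(d,\tau)$.

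For $r\in\supp\sigma_k$, let $\mu_{k,r}$ be the weak limit of the same products with the factor $F_k$ replaced by $\phi_k(\cdot-r)$. It exists by \eqref{growth}, and
\begin{equation}\label{disint}
\mu=\int\mu_{k,r}\,d\sigma_k(r).
\end{equation}
By \eqref{growth} again, the Fourier coefficients of $\mu_{k,r}$ differ from those of $F_1\cdots F_{k-1}\phi_k(\cdot-r)$ by at most $M_{k+1}^{-\gamma/2}$. Hence every trigonometric polynomial $T$ satisfies
\begin{equation}\label{compare}
\int|T|^2\,d\mu_{k,r}\le\log M_k\int_{\RR^d}|T(r+y/R_k)|^2\phi(y)\,dy+M_{k+1}^{-\gamma/2}\|\widehat T\|_{\ell^1}^2 .
\end{equation}

\section{The Extension Estimate}\label{extension}

\begin{lemma}\label{global}
Let $T(x)=\sum_{\xi\in\Lambda}c_\xi e(\xi\cdot x)$, where $|c_\xi|\le1$ and $\Lambda$ is any set of $N\ge1$ points of $\ZZ^d$. Then
\[
\int|T|^{p_0'}\,d\mu\lesssim N(\log2N)^C,\qquad C=C(d,\tau).
\]
\end{lemma}

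\begin{proof}
Write $s=p_0'\in(1,2)$. Let $k\ge1$ be least with $N^2\le M_{k+1}^{\gamma/2}$. Then $\log M_k\lesssim\log2N$. Apply \eqref{compare} to $T$ and to the constant function $1$. H\"older's inequality then gives
\begin{equation}\label{holder}
\int|T|^s\,d\mu_{k,r}\lesssim\log M_k\,\Big(1+\Big(\int|T(r+y/R_k)|^2\phi(y)\,dy\Big)^{s/2}\Big).
\end{equation}

Tile $\ZZ^d$ by translates of the cube $Q$ attached to $M_k$. Split $T=\sum_iT_i$ accordingly, where $T_i$ has $N_i\ge1$ frequencies. Fix a Schwartz function $\chi$ with $|\chi|^2\ge\phi$ and $\supp\widehat\chi\subseteq B(0,1)$. The functions
\[
u_i(y)=\chi(y)\,T_i(r+y/R_k)
\]
have Fourier supports of bounded diameter and bounded overlap. By Plancherel's theorem, the inequality $s<2$, and Bernstein's inequality,
\[
\Big(\int|T(r+y/R_k)|^2\phi(y)\,dy\Big)^{s/2}\lesssim\Big(\sum_i\|u_i\|_2^2\Big)^{s/2}\le\sum_i\|u_i\|_2^s\lesssim\sum_i\|u_i\|_s^s .
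\]
For each fixed $y$, Corollary \ref{dual} applies to $r\mapsto T_i(r+y/R_k)$. So the integral of the right side against $d\sigma_k(r)$ is at most a constant times a power of $\log M_k$ times $\sum_iN_i=N$. The lemma now follows from \eqref{disint} and \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $p_0<p<\infty$, and let $(c_\xi)$ be finitely supported with $\|c\|_{\ell^{p'}}=1$. List the coefficients in order of decreasing modulus, and group them into blocks of sizes $1,2,4,\dots$. Those in the block of size $2^j$ have modulus at most $2^{-j/p'}$. Since $p'<p_0'$, Lemma \ref{global} gives
\[
\Big\|\sum_\xi c_\xi e(\xi\cdot x)\Big\|_{L^{p_0'}(\mu)}\lesssim\sum_{j\ge0}2^{-j/p'}\,2^{j/p_0'}(j+1)^C\lesssim_p1 .
\]
By duality,
\[
\sum_{\xi\in\ZZ^d}|\widehat{f\mu}(\xi)|^p\lesssim_p\|f\|_{L^{p_0}(\mu)}^p .
\]
Regard $\mu$ as a measure on $[0,1)^d$, apply this inequality to $f(x)e(-\theta\cdot x)$, and integrate over $\theta\in[0,1)^d$. We obtain \eqref{ext} for $q=p_0$.

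For $q\ge p_0$ we have $p(q)=p_0$, and \eqref{ext} follows from H\"older's inequality. For $1<q<p_0$, interpolate with the trivial bound $L^1(\mu)\to L^\infty$. This gives \eqref{ext} for all $p>q'p_0/p_0'=d\tau q'=p(q)$. Finally, divide $\mu$ by its mass.
\end{proof}

\section{Failure of the Extension Estimate}\label{failure}

Both negative results follow from one proposition. Its test functions are the arithmetic Knapp examples of \cite{HL,FHR}. The Borel-Cantelli lemma shows that every measure gives them enough mass.

\begin{prop}\label{fail}
Let $\kappa>1$. For $n\ge1$, let $L_n\supseteq\ZZ^d$ be a lattice in $\RR^d$ and let $\eta_n>0$, with
\[
\eta_n^{-d}\,[L_n:\ZZ^d]^{-1}\gtrsim n^\kappa .
\]
Let $E$ be the set of $x$ such that $\dist(x,L_n)\le\eta_n$ for infinitely many $n$. Suppose that a finite Borel measure $\mu$ with $\mu(E)>0$ satisfies \eqref{ext}, where $1\le p<\infty$ and $1<q\le\infty$. Then $p\ge\kappa q'$ and $p\ge1+\kappa$.
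\end{prop}

\begin{proof}
In this proof, constants may also depend on $\mu$, $p$, $q$ and the constant in the hypothesis. After an integer translation, we may assume $\mu(E\cap[0,1)^d)>0$. Put
\[
U_n=\{x\in[0,1)^d:\ \dist(x,L_n)\le\eta_n\}.
\]

The dual lattice $L_n^*$ is a subgroup of $\ZZ^d$ of index $[L_n:\ZZ^d]$. So some coset of it has $\gtrsim n^\kappa$ integer points in $B(0,1/(24\eta_n))$. Taking differences, we find $\gtrsim n^\kappa$ points $\xi\in L_n^*$ with $|\xi|\le1/(12\eta_n)$. For such $\xi$, for $|\theta|\le1/(12\sqrt d)$, and for $x\in U_n$, the number $(\xi+\theta)\cdot x$ is within $1/6$ of an integer. It follows that
\begin{equation}\label{knapp}
\|\widehat{\mathbf 1_V\mu}\|_p^p\gtrsim n^\kappa\mu(V)^p\qquad\text{for every Borel set }V\subseteq U_n .
\end{equation}

By the Borel-Cantelli lemma, there are infinitely many $j$ for which the union of the $U_n$ with $2^j\le n<2^{j+1}$ has measure at least $j^{-2}$. For such $j$, write this union as a disjoint union of Borel sets $V_n\subseteq U_n$.

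Some $V_n$ has measure at least $j^{-2}2^{-j}$. Testing \eqref{ext} on its indicator function and using \eqref{knapp} gives
\[
2^{j\kappa/p}(j^{-2}2^{-j})^{1/q'}\lesssim1 .
\]
Letting $j\to\infty$ yields $p\ge\kappa q'$.

Since $\mu$ is finite, \eqref{ext} remains true when $p$ is increased. As $1+\kappa>2$, it suffices to prove the second inequality for $p\ge2$. Let $f=\sum_n\varepsilon_n\mathbf 1_{V_n}$, with independent random signs $\varepsilon_n$. Then $|f|\le1$. For complex numbers $a_n$ we have
\[
\mathbb E\Big|\sum\varepsilon_na_n\Big|^p\ge\Big(\sum|a_n|^2\Big)^{p/2}\ge\sum|a_n|^p .
\]
Hence, by \eqref{ext}, \eqref{knapp} and H\"older's inequality,
\[
1\gtrsim\mathbb E\|\widehat{f\mu}\|_p^p\gtrsim2^{j\kappa}\sum_n\mu(V_n)^p\ge2^{j(\kappa+1-p)}j^{-2p}.
\]
Letting $j\to\infty$ yields $p\ge1+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Proposition \ref{fail} with $L_n=n^{-1}\ZZ^d$, $\eta_n=n^{-1-\tau}$ and $\kappa=d\tau$.
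\end{proof}

\begin{proof}[Proof of Theorem \ref{salem}]
List the non-zero ideals $I_1,I_2,\dots$ in order of non-decreasing norm. There are $O_K(X)$ ideals of norm at most $X$, so $N(I_n)\gtrsim_Kn$. Take $L_n=I_n^{-1}$ and $\eta_n=N(I_n)^{-(1+\tau)/d}$. Since $[L_n:\ZZ^d]=N(I_n)$, Proposition \ref{fail} applies with $\kappa=\tau$.
\end{proof}

\section{Glossary of Fixed Constants}\label{glossary}

\begin{itemize}
\item $p_0=1+d\tau$: the critical exponent.
\item $M$: a large parameter. $\cP$: the primes in $(M/2,M]$ (Section \ref{overlaps}).
\item $R=M^{1+\tau}$ and $Q=\{1,\dots,\lfloor R\rfloor\}^d$ (Section \ref{overlaps}).
\item $c_0=1/(8(1+\tau))$, $c_1=(c_0/(4d))^2$, $t_0=\lceil8d/c_0\rceil$ (Section \ref{overlaps}).
\item $z=P/t$ and $v=\sqrt{MP}/t$, for $P$ classes and multiplicity $t$ (Section \ref{overlaps}).
\item $G_\ell$, $\sigma_M$: the separated rational points and their measure (Section \ref{single}).
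\item $\gamma=\min\{1,d\tau-1\}$ (Section \ref{single}).
\item $\phi$, $F_k$, $M_k$: the bump function, the factors of $\mu$, and their scales (Section \ref{construction}).
\end{itemize}

\end{document}
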